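\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{situation}[equation]{}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\rH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\spm}{\mathrm{sp}}
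\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}

\title[Twisted de Rham and rigid cohomology]{A criterion for comparing twisted de~Rham cohomology with rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for exponentially twisted de~Rham cohomology to agree with rigid cohomology on a smooth scheme and its general linear sections. No good compactification is assumed. For an integer polynomial we bound the exceptional primes explicitly.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{situation}
\textbf{The comparison map.}
Let $K$ be a finite extension of $\mathbf Q_p$ with residue field $k$, containing an element $\pi$ with $\pi^{p-1}=-p$. Let $\fX$ be a smooth separated $\cO_K$-scheme of finite type, with generic fiber $X$ and special fiber $X_0$. A \emph{coefficient} on $\fX$ is a vector bundle $E$ on $X$ with an integrable connection, whose analytification defines an overconvergent isocrystal $E^\dagger$ on $X_0$ admitting a Frobenius structure. Irregular singularities at infinity are allowed. Restricting algebraic forms to strict neighborhoods of the tube of $X_0$ defines
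\[
\spm\colon R\Gamma_{\DR}(X,E)\longrightarrow R\Gamma_{\rig}(X_0/K,E^\dagger).
\]
The main example is $E_f=(\cO_X,\dd+\pi\,\dd f)$ for a function $f$ on $\fX$. Here $E_f^\dagger=f^*\cL_\pi$ is the pullback of the Dwork isocrystal. The source of $\spm$ then has the Betti numbers of the pair $(X(\mathbf C),f^{-1}(t))$ for general $t$ \cite{Sa}, and the target governs the L-series of the exponential sums of $f$.

Li and Zhang \cite[\S3]{LZ} proved that $\spm$ is an isomorphism for $E_f$ under the following hypotheses. The function extends to a morphism $\overline\fX\to\PP^1$ from a smooth proper $\cO_K$-scheme whose boundary has relative strict normal crossings, the pole orders are prime to $p$, and the critical values satisfy a condition at infinity. By resolution of singularities they deduced the comparison at almost all primes \cite[Theorem~0.2]{LZ}.
\end{situation}

We replace these hypotheses by an exact criterion. The notation is as follows.
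\begin{itemize}
\item The scheme $\fX$ has pure relative dimension $n$, and we fix an immersion $\fX\to\PP^N_{\cO_K}$ which is an affine morphism. Every quasi-projective $\fX$ has one: blow up the boundary in a projective closure. Nothing is assumed about the singularities of the closure.
\item For $0\le j\le n$, $\fX^{(j)}$ is a general linear section of relative dimension $j$, in the sense of Paragraph~\ref{general}. In particular $\fX^{(n)}=\fX$.
\item The letter $t$ denotes a general point of $\A^1$, $\ell$ is a prime different from $p$, and $\chi(V)$ is the geometric Euler characteristic of a variety $V$. The degree of an L-series is the degree of its denominator minus that of its numerator.
\end{itemize}

\begin{theorem}\label{main}
For any function $f$ on $\fX$, the following are equivalent.
\begin{enumerate}
\item For every $j$, the map $\spm$ for $(\fX^{(j)},E_f)$ is an isomorphism.
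\item For every $j$, the L-series of $f$ on $X_0^{(j)}$ has degree $\chi(X^{(j)}\setminus f^{-1}(t))$.
\item For every $j$, one has $\chi(X_0^{(j)}\setminus f^{-1}(t))=\chi(X^{(j)}\setminus f^{-1}(t))$, and the sheaves $R^if_!\Ql$ attached to $f\colon X_0^{(j)}\to\A^1_k$ are tamely ramified at $\infty$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) holds for all coefficients. It comes from a description of the failure of $\spm$ which needs no hypothesis. Let $\Phi(\fX,E)$ be the homotopy fiber of $\spm$, and put
\[
\epsilon_j=\chi_{\DR}(X^{(j)},E)-\chi_{\rig}(X_0^{(j)},E^\dagger),\qquad \epsilon_{-1}=0.
\]

\begin{theorem}\label{defect}
Let $E$ be any coefficient on $\fX$.
\begin{enumerate}
\item Suppose that $\fX$ is affine and contained in $\A^N\subset\PP^N$. Then the integers $\delta_j=(-1)^j(\epsilon_j-\epsilon_{j-1})$ are nonnegative, and $\Phi(\fX,E)$ is quasi-isomorphic to a complex
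\[
K^{\delta_0}\to K^{\delta_1}\to\cdots\to K^{\delta_n}
\]
in degrees $0,\dots,n$.
\item In general, if $\epsilon_0=\dots=\epsilon_m=0$, then $\rH^i\Phi(\fX,E)=0$ unless $m<i<2n-m$.
\end{enumerate}
In particular, $\spm$ is an isomorphism on every $\fX^{(j)}$ if and only if every $\epsilon_j$ is zero.
\end{theorem}

There is also a test which involves no cohomology. Suppose that $\fX$ is closed in $\A^N$. For $V=X$ or $V=X_0$, let $\nu_j(V)$ be the number of zeros, with multiplicity, of
\[
\dd f+s\,\frac{\dd\lambda}{\lambda}\quad\text{on}\quad V^{(j)}\setminus\{\lambda=0\},
\]
where $s$ is a general scalar and $\lambda$ is a general affine linear form.

\begin{theorem}\label{critical}
One has $\nu_j(X_0)\le\nu_j(X)$ for every $j$. If equality holds for every $j$, then the conditions of Theorem~\ref{main} are satisfied.
\end{theorem}

Good primes can therefore be found by elimination, without choosing a resolution.

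\begin{corollary}\label{effective}
Let $f\in\mathbf Z[x_1,\dots,x_n]$ have degree $d\ge1$, and let $\|f\|$ be the sum of the absolute values of its coefficients. There is a positive integer $\Delta$ with
\[
\log\Delta\le n^2d^{\,n-1}\bigl(\log\|f\|+4d\log(n+1)\bigr)
\]
such that $\spm$ is an isomorphism for $(\A^n,E_f)$ at every prime $p\nmid\Delta$.
\end{corollary}

\begin{situation}
\textbf{Earlier comparison theorems.}
\begin{enumerate}
\item[(a)] \emph{Regular singularities.} Baldassarri and Chiarellotto \cite{BC} treated logarithmic connections on a good compactification, under conditions on the exponents.
\item[(b)] \emph{Irregular singularities.} On curves the question is answered by the index theorems of Robba \cite{Ro} and Christol--Mebkhout \cite{CM}. In higher dimension the closest result is that of \cite{LZ}, whose introduction also surveys the toric theorems of Adolphson--Sperber and P.~Li. Xu and Zhu \cite{XZ} compare the two theories in their study of Bessel isocrystals.
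\end{enumerate}
When $\overline\fX$ is projective, the hypotheses of \cite{LZ} imply the conditions of Theorem~\ref{main} (Corollary~\ref{badlocus}). For a compactification which is merely proper, Proposition~\ref{clean} contains their comparison of de~Rham with rigid cohomology, and it allows pole orders divisible by $p$.
\end{situation}

\begin{remark}
One would like a numerical criterion that mentions $\fX$ alone. Neither equality of Euler characteristics nor equality of Betti numbers is such a criterion (Example~\ref{ex-sections}). On the other hand, $\spm$ can be an isomorphism on $\fX$ and fail on its sections (Example~\ref{ex-xy}); we do not characterize these cases. The condition of Theorem~\ref{critical} is sufficient but not necessary (Example~\ref{ex-parabola}).
\end{remark}

\begin{situation}
\textbf{On the proofs.}
On an affine scheme, $\spm$ is surjective in top degree. When both theories are concentrated in that degree, it is therefore bijective exactly when the Euler characteristics agree. A Fourier transform shows that this concentration holds for the cohomology of $\fX$ relative to a general hyperplane section, and Theorem~\ref{defect} follows by induction. The other two theorems are computations of Euler characteristics. Theorem~\ref{critical} uses stationary phase, after approximating $\log\lambda$ by an $m$th root of $\lambda$ and letting $m$ grow.

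Generic vanishing through the Fourier transform is due to Katz and Laumon \cite{KL}, and the auxiliary variable in Section~\ref{sec-defect} is Dwork's device. Katz \cite{Ka} and Wan--Zhang \cite{WZ} used Euler characteristics of linear sections to bound Betti numbers. The shape of our criterion recalls Teissier's condition of constant $\mu^*$ \cite{Te}.

Section~\ref{sec-general} collects the tools, Sections~\ref{sec-defect}--\ref{sec-critical} prove the results above, and Section~\ref{sec-examples} gives examples. Section~\ref{sec-clean} treats functions with a good compactification.
\end{situation}

\section{General linear sections}\label{sec-general}

\begin{situation}\label{general}
\textbf{Conventions.}
Both theories are finite dimensional (see \cite{Ke} for the rigid one) and commute with finite extensions of $K$, which we make freely. Let $T$ be a product of affine or projective spaces over $\cO_K$. A statement holds for a \emph{general} point of $T$ if there are dense open subsets of $T_K$ and $T_k$ such that it holds at every integral point whose generic and special fibers lie in them. Such points exist, because each residue class is Zariski dense in $T_K$.

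The scheme $\fX^{(j)}$ is cut out by a general tuple of $n-j$ hyperplanes. By Bertini's theorem on the two fibers, it is smooth over $\cO_K$.
\end{situation}

\begin{situation}\label{facts}
\textbf{Holonomic modules.}
We use the following facts about holonomic $\mathcal D$-modules over $K$ \cite{HTT}, and about overholonomic modules with Frobenius structure over $k$ \cite{Car,CT}, \cite[\S1.3]{AC}.
\begin{enumerate}
\item[(a)] These are stable under the six operations, and direct image commutes with extraordinary pullback. An integrable connection, respectively an overconvergent $F$-isocrystal, on a smooth variety defines such a module. Its direct image to a point computes its cohomology, shifted by the dimension.
\item[(b)] On a dense open subset of a smooth variety, the cohomology modules of a complex are integrable connections, respectively overconvergent $F$-isocrystals.
\item[(c)] Direct image along an affine immersion is exact.
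\item[(d)] The Fourier transform on $\A^M$ is exact. Over $k$ this is Noot-Huyghe's identification of the geometric transform with the naive one \cite[Th\'eor\`eme~5.3.1]{NH}.
\end{enumerate}
The analogues for perverse $\Ql$-sheaves, with $f_!$ and $g^*$, also hold \cite{KL}. We fix a nontrivial character $\psi$ of $\mathbf F_p$ and write $\cL_\psi(f)$ for the Artin--Schreier sheaf.

Apply (a) and (b) to the universal family of linear sections. This shows that the Euler characteristic of a general section does not depend on the section, so $\epsilon_j$ is well defined. A dense open set of tuples of hyperplanes remains dense after fixing a general first member. Hence, for a general hyperplane $H$, additivity of Euler characteristics gives
\begin{equation}\label{inherit}
\epsilon_j(\fX\cap H)=\epsilon_j\quad(j<n),\qquad
\epsilon_j(\fX\setminus H)=\epsilon_j-\epsilon_{j-1}\quad(j\le n).
\end{equation}
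The same rules hold for the other Euler characteristics of sections considered below.
\end{situation}

\begin{lemma}\label{vanishing}
Let $V\to\A^M$ be an immersion of an affine variety of pure dimension $d$, and let $\mu$ be a general linear form. The following groups vanish for $i\ne d$:
\begin{enumerate}
\item $\rH^i_{\DR}(V,E\otimes E_\mu)$, for $V$ smooth over $K$ and $E$ an integrable connection;
\item $\rH^i_{\rig}(V,E\otimes\mu^*\cL_\pi)$, for $V$ smooth over $k$ and $E$ an overconvergent $F$-isocrystal;
\item $\rH^i_c(V,\cL_\psi(\mu))$, for $V$ a local complete intersection over an algebraically closed field of characteristic $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the direct image of $E$ to $\A^M$ is a single module by (c), and so is its Fourier transform by (d). By base change, the derived fiber of the transform at $\mu$ is the complex in question, shifted by $d$. By (b), this fiber is concentrated in degree zero for general $\mu$. In (3) the sheaf $\Ql[d]$ is perverse, and the same argument applies.
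\end{proof}

\begin{lemma}\label{gysin}
If $\fY\subset\fX$ is a divisor smooth over $\cO_K$, there is an exact triangle
\[
\Phi(\fY,E)[-2]\to\Phi(\fX,E)\to\Phi(\fX\setminus\fY,E)\to.
\]
\end{lemma}

\begin{proof}
The residue sequence
\[
0\to\Omega_X^\bullet\otimes E\to\Omega_X^\bullet(\log Y)\otimes E\to\Omega_Y^{\bullet-1}\otimes E\to0
\]
maps to its overconvergent analogue. In both theories the middle term computes the cohomology of the complement of the divisor. In the rigid theory this is the Gysin isomorphism, given locally by $\omega\mapsto\omega\wedge\dd z/z$, where $z$ is an equation of $\fY$; see \cite[Theorem~4.1.1]{Ts} and \cite[\S1.1]{CT}.
\end{proof}

The next lemma is a familiar consequence of finite dimensionality.

\begin{lemma}\label{top}
If $\fX$ is affine, then $\rH^n_{\DR}(X,E)\to\rH^n_{\rig}(X_0,E^\dagger)$ is surjective.
\end{lemma}

\begin{proof}
Choose a closed embedding of $\fX$ in an affine space. Let $C^i_\rho$ be the Banach space of $E$-valued $i$-forms on the part of $X^{\mathrm{an}}$ inside the closed polydisk of radius $\rho>1$. Algebraic forms are dense in $C^i_\rho$, and rigid cohomology is computed by $\operatorname{colim}_{\rho\to1}C_\rho^\bullet$. Choose $\rho$ and $\omega_1,\dots,\omega_r\in C^n_\rho$ representing a basis of $\rH^n_{\rig}$. It suffices to prove that the surjection $C^n_\rho\to\rH^n_{\rig}=K^r$ is continuous.

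Take radii $\rho_i<\rho$ decreasing to $1$. Consider the Banach spaces
\[
S_i=\Bigl\{(\omega,\eta,a)\in C^n_\rho\times C^{n-1}_{\rho_i}\times K^r:\ \omega=\nabla\eta+\sum a_e\omega_e\text{ in }C^n_{\rho_i}\Bigr\}.
\]
Their images cover $C^n_\rho$. By Baire's theorem and the open mapping theorem, some projection $S_i\to C^n_\rho$ is surjective and open. Thus $\omega\mapsto a$ is bounded.
\end{proof}

\section{The defect of the comparison map}\label{sec-defect}

\begin{proposition}\label{step}
Let $\fX\subset\A^N$ be affine, let $\lambda$ be a general affine linear form, and put $\fY=\fX\cap\{\lambda=0\}$. For some integer $\delta\ge0$ there is an exact triangle
\[
K^\delta[-n]\to\Phi(\fX,E)\to\Phi(\fY,E)\to.
\]
\end{proposition}

\begin{proof}
Let $u$ be a coordinate on $\A^1$, and put $E'=E\otimes E_{u\lambda}$ on $\fX\times\A^1$. The map $(x,u)\mapsto(ux,u)$ is an immersion of $\fX\times\Gm$ in $\A^{N+1}$, and $u\lambda$ is a general linear form in these coordinates. By Lemma~\ref{vanishing}, both cohomologies of $(\fX\times\Gm,E')$ are concentrated in degree $n+1$. By Lemma~\ref{top}, the comparison map is surjective in that degree. Hence
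\[
\Phi(\fX\times\Gm,E')\simeq K^\delta[-n-1]
\]
for some $\delta\ge0$.

On $(\fX\setminus\fY)\times\A^1$ we can take $u\lambda$ as the coordinate of the second factor. The coefficient $E_u$ on $\A^1$ is acyclic in both theories. By the K\"unneth formula, both cohomologies of $E'$ on this open subset vanish. On $\fY\times\A^1$, the coefficient $E'$ is the pullback of $E$. Lemma~\ref{gysin} and homotopy invariance therefore give
\[
\Phi(\fX\times\A^1,E')\simeq\Phi(\fY,E)[-2].
\]
Now apply Lemma~\ref{gysin} to the divisor $u=0$, on which $E'$ restricts to $E$. We obtain a triangle
\[
\Phi(\fX,E)[-2]\to\Phi(\fY,E)[-2]\to K^\delta[-n-1]\to,
\]
and it remains to shift and rotate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect}]
We use induction on $n$, with $\Phi=0$ for the empty scheme.

(1) Taking Euler characteristics in Proposition~\ref{step} gives $\delta=\delta_n$. By \eqref{inherit} and induction, $\Phi(\fY,E)$ is represented by a complex $K^{\delta_0}\to\dots\to K^{\delta_{n-1}}$. The complex $\Phi(\fX,E)$ is the homotopy fiber of a morphism from it to $K^{\delta_n}[1-n]$. Over a field this morphism is a map of complexes, and (1) follows.

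(2) Let $H$ be a general hyperplane. The scheme $\fX\setminus H$ is affine, since the immersion is an affine morphism. By \eqref{inherit} and (1), $\Phi(\fX\setminus H,E)$ has cohomology only in degrees $m<i\le n$. By induction, $\Phi(\fX\cap H,E)[-2]$ has cohomology only in degrees $m+2<i<2n-m$. Both complexes are acyclic if $m=n$. Lemma~\ref{gysin} proves (2).

If all $\epsilon_j$ vanish, then (2) applies to every $\fX^{(j)}$ by \eqref{inherit}. The converse in the last assertion is clear.
\end{proof}

\section{Ramification at infinity}\label{sec-tame}

\begin{situation}\label{abc}
For a smooth variety $V$ with a function $f$, write $\chi(V,f)$ for the Euler characteristic of $(\cO_V,\dd+\dd f)$ in characteristic zero, and for $\chi_c(V,\cL_\psi(f))$ in characteristic $p$.

In characteristic zero, the Betti comparison recalled in the introduction gives $\chi(V,\tau f)=\chi(V\setminus f^{-1}(t))$ for every $\tau\ne0$. Over $k$, we have $\chi_{\rig}(V,f^*\cL_\pi)=\chi(V,f)$. Indeed, by Poincar\'e duality \cite{Ke} and the trace formulas of Grothendieck and \'Etesse--Le Stum \cite{ELS}, both numbers are the degree of the L-series. That degree does not depend on $\psi$, by Galois conjugation.

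For $\tau\in\bar k^\times$ put
\[
a_j=\chi(X^{(j)}\setminus f^{-1}(t)),\quad
b_j=\chi(X_0^{(j)}\setminus f^{-1}(t)),\quad
c_j(\tau)=\chi(X_0^{(j)},\tau f).
\]
Thus $\epsilon_j=a_j-c_j(1)$ for the coefficient $E_f$. Set $A_j=(-1)^j(a_j-a_{j-1})$, with $a_{-1}=0$, and define $B_j$ and $C_j(\tau)$ in the same way.

We call a function $f$ on a variety over $\bar k$ \emph{tame} if all $R^if_!\Ql$ are tamely ramified at $\infty$. Let $\Sw$ denote the Swan conductor at $\infty$, and let $\cL_\tau$ be the sheaf $\cL_\psi(\tau t)$ on the $t$-line. The Grothendieck--Ogg--Shafarevich formula gives
\begin{equation}\label{gos}
\chi(V,\tau f)=\chi(V)+\sum_i(-1)^i\bigl(\Sw(R^if_!\Ql)-\Sw(R^if_!\Ql\otimes\cL_\tau)\bigr).
\end{equation}
\end{situation}

\begin{lemma}\label{W}
Let $V\subset\A^N_{\bar k}$ be smooth and affine of pure dimension $j$. Let $Y$ be a general hyperplane section and $U=V\setminus Y$. There is a representation $W$ of the inertia group at $\infty$ with the following properties.
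\begin{enumerate}
\item If $W$ and $f|_Y$ are tame, then $f|_V$ is tame.
\item For every $\tau\ne0$ one has $(-1)^j\chi(U,\tau f)\le(-1)^j\chi(U\setminus f^{-1}(t))$, with equality if and only if $W$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the geometric generic fiber of $f$. It is an affine local complete intersection of pure dimension $j-1$, possibly empty. Let $\lambda$ be the equation of $Y$. A dense open subset of an affine space over an extension of $\bar k$ contains all $\bar k$-points of some dense open subset defined over $\bar k$. So Lemma~\ref{vanishing}(3) shows that $R\Gamma_c(Z\times\Gm,\cL_\psi(u\lambda))$ is concentrated in degree $j$. Let $W$ be its cohomology. The inclusion $\Gm\subset\A^1$ gives an equivariant triangle
\[
W[-j]\to R\Gamma_c(Z\cap\{\lambda=0\},\Ql)(-1)[-2]\to R\Gamma_c(Z,\Ql)\to.
\]
This proves (1). It also shows that the generic stalk of $R(f|_U)_!\Ql$ has class $(-1)^{j-1}[W]$. By \eqref{gos},
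\[
(-1)^j\bigl(\chi(U\setminus f^{-1}(t))-\chi(U,\tau f)\bigr)=\rk W+\Sw W-\Sw(W\otimes\cL_\tau).
\]
If a summand of $W$ has slope $\sigma$, its tensor product with $\cL_\tau$ has slopes at most $\max(1,\sigma)$, with equality when $\sigma\ne1$. Its contribution to the right side is thus at least its rank times $\min(1,\sigma)$, and is zero when $\sigma=0$. This proves (2).
\end{proof}

\begin{proposition}\label{chain}
If $\fX\subset\A^N$ is affine, then
\[
C_j(\tau)\le B_j\le A_j .
\]
If $C_j(\tau)=B_j$ for one $\tau\ne0$, then this holds for all $\tau\ne0$.
\end{proposition}

\begin{proof}
The assertions about $C_j(\tau)$ follow from Lemma~\ref{W}(2) for $V=X_0^{(j)}$. To compare two values of $\tau$, choose the sections general for both. For the second inequality, take a general $t\in\cO_K$ and apply Theorem~\ref{defect}(1) to the affine scheme $\fX\setminus f^{-1}(t)$ with the trivial coefficient. Its invariant $\delta_j$ is $A_j-B_j$.
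\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (2) says that the sequences $a$ and $c=c(1)$ are equal. By Theorem~\ref{defect} it is equivalent to (1).

We claim that $a=c$ if and only if $a=b$ and $b=c$. Removing a general hyperplane replaces each of the three sequences by its sequence of first differences, which does not affect these equalities. We may therefore assume that $\fX\subset\A^N$ is affine, and then the claim follows from Proposition~\ref{chain}.

It remains to show that $b=c$ if and only if $f$ is tame on every $X_0^{(j)}$. Tameness implies $b=c$ by \eqref{gos}. Conversely, the equality $b=c$ passes to general hyperplane sections and to their complements. So it suffices to deduce from it that $f$ is tame on $X_0$, which we do by induction on $n$. By the localization sequence for a general hyperplane, we may assume that $X_0\subset\A^N$ is affine. The equality $B_n=C_n(1)$ shows that the representation $W$ of Lemma~\ref{W} is tame. The function is tame on a general hyperplane section by induction. Lemma~\ref{W}(1) completes the proof.
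\end{proof}

\section{Critical points}\label{sec-critical}

In the next two statements the ground field is $\mathbf C$, or an uncountable algebraically closed field of characteristic $p$. The numbers involved do not change under extension of the ground field.

\begin{lemma}\label{linear}
Let $V\subset\A^M$ be smooth and closed, of pure dimension $d\ge1$, and let $\mu$ be a general linear form. Then $(-1)^d\chi(V,\mu)$ is at least the length of the critical scheme of $\mu|_V$, with equality in characteristic zero.
\end{lemma}

\begin{proof}
The critical scheme is finite, because the conormal bundle of $V$ has dimension $M$. In characteristic zero, $\chi(V,\mu)=\chi(V)-\chi(V\cap\mu^{-1}(t))$. The assertion is then the Lefschetz formula for the number of Morse points of a general linear function on a closed affine manifold \cite{STV}.

In characteristic $p$, replace $\mu$ by $\tau\mu$ with $\tau$ general, and put $\mathcal P={}^p\mathcal H^d(R\mu_!\Ql)$. By Lemma~\ref{vanishing} and exactness of the Fourier transform, $(-1)^d\chi(V,\tau\mu)$ is the generic rank of the transform of $\mathcal P$. By \cite[Proposition~2.3.1.1]{La}, this rank is the sum over $a\in\A^1$ of the total dimensions (rank plus Swan conductor) of the vanishing cycles of $\mathcal P$ at $a$, plus a nonnegative contribution from $\infty$.

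Choose a proper extension $\bar\mu\colon\overline V\to\A^1$ of $\mu$, with open immersion $\iota\colon V\to\overline V$. The vanishing cycles of $\mathcal P$ at $a$ are the cohomology in degree $d-1$ of $\bar\mu^{-1}(a)$ with coefficients in the vanishing cycle complex of $\iota_!\Ql$. Each critical point in $V$ is isolated in the support of that complex, so its stalk is a direct summand. By Deligne's Milnor formula \cite[Th\'eor\`eme~2.4]{De}, the total dimension of this summand is the length of the critical scheme at the point.
\end{proof}

Let $V\subset\A^N$ be smooth and closed, of pure dimension $j$, with a function $f$. For fixed $x\in V$ and $s\ne0$, the equation $\lambda\,\dd f+s\,\dd\lambda=0$ at $x$ imposes $j$ independent linear conditions on $\lambda$. Hence $\dd f+s\,\dd\lambda/\lambda$ has a finite zero scheme for general $(s,\lambda)$. Let $\nu$ be its length.

\begin{proposition}\label{count}
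For general $(\tau,\lambda)$, put $C=(-1)^j\chi(V\setminus\{\lambda=0\},\tau f)$. Then $C\ge\nu$, with equality in characteristic zero.
\end{proposition}

\begin{proof}
Let $m\ge1$ be invertible in the ground field, and let $v$ be a coordinate on $\Gm$. The functions $f$, $v^mx_1,\dots,v^mx_N$, $v^m$, $v$, $v^{-1}$ give a closed embedding of $V\times\Gm$. A general linear form in these coordinates is
\[
\mu_m=\tau f+v^m\lambda+\alpha v+\beta/v .
\]
Since the field is uncountable, we can fix $(\tau,\lambda)$ so that, for every $m$, Lemma~\ref{linear} applies to $\mu_m$ with $(\alpha,\beta)$ general. We estimate both sides of that lemma as $m\to\infty$.

\emph{The Euler characteristic.} Let $\mathcal G$ be the direct image under $V\times\Gm\to\Gm$ of the exponential connection, or Artin--Schreier sheaf, of $\tau f+u\lambda$. In the second case we take compact supports. As in Proposition~\ref{step},
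\[
\chi(\Gm,\mathcal G)=\chi(V\cap\{\lambda=0\},\tau f)-\chi(V,\tau f)=(-1)^{j+1}C.
\]
Pullback by $u=v^m$ multiplies this number by $m$. Twisting by the exponential of $\alpha v+\beta/v$ changes the irregularity, or Swan conductor, of each cohomology object at $0$ and at $\infty$ by at most its generic rank. These ranks do not depend on $m$. The index formula on a curve therefore gives
\[
(-1)^{j+1}\chi(V\times\Gm,\mu_m)=mC+O(1).
\]

\emph{The critical scheme.} Let $\Gamma\subset V\times\Gm$ be defined by $\tau\,\dd f+u\,\dd\lambda=0$. For general $\lambda$ it has pure dimension one or is empty. Define the degree of a function on such a scheme as the length of its general fiber. This is the sum over the components, with multiplicities, of the degrees of the polar divisors. Hence the degree of a sum or product is at most the sum of the degrees.

The function $g=u\lambda$ has degree $\nu$ on $\Gamma$. Let $\Gamma_m\to\Gamma$ be the \'etale cover $v^m=u$. On $\Gamma_m$ the function $g$ has degree $m\nu$, while $v$ and $v^{-1}$ have degree $\deg_\Gamma u$, which is independent of $m$. The critical scheme of $\mu_m$ is the fiber over $-\alpha$ of the function
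\[
g_m=mg/v-\beta/v^2\quad\text{on }\Gamma_m.
\]
From this formula and $mg=vg_m+\beta/v$ we get $|\deg g_m-m\nu|\le3\deg_\Gamma u$.

Lemma~\ref{linear} now reads $mC\ge m\nu+O(1)$, with equality up to $O(1)$ in characteristic zero. Divide by $m$ and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
Apply Proposition~\ref{count} to $X^{(j)}$ and to $X_0^{(j)}$. Together with Proposition~\ref{chain}, it gives, for general $\tau$,
\[
\nu_j(X_0)\le C_j(\tau)\le B_j\le A_j=\nu_j(X).
\]
If the two ends agree, then $C_j(\tau)=B_j=A_j$. By the last assertion of Proposition~\ref{chain}, also $C_j(1)=A_j$. If this holds for all $j$, then $a=c(1)$, which is condition (2) of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{effective}]
We have $\nu_0=1$ in every characteristic. Fix $1\le j\le n$. Let $\Lambda$ be the polynomial ring over $\mathbf Z$ in a variable $s$, the coefficients of an affine map $L\colon\A^j\to\A^n$, and those of $\lambda=\lambda_0+\sum_{i=1}^j\lambda_iy_i$. Put
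\[
g_i=\lambda\,\frac{\partial(f\circ L)}{\partial y_i}+s\lambda_i\qquad(1\le i\le j).
\]
These polynomials have degree at most $d$ in $y$. Their zero scheme over the discrete valuation ring $\Lambda_{(p)}$ has finite fibers, of lengths $\nu_j(\A^n_{\mathbf Q})$ and $\nu_j(\A^n_{\mathbf F_p})$. It is a relative complete intersection, hence flat. The two lengths therefore agree if the coordinates of all geometric points of the generic fiber are integral over $\Lambda_{(p)}$.

We use Canny's generalized characteristic polynomial \cite{Can}. Homogenize each $g_i$ in degree $d$ with a variable $y_0$, and form the resultant
\[
R=\operatorname{Res}(g_1-ey_1^d,\dots,g_j-ey_j^d,\ w_0y_0+\dots+w_jy_j)\in\Lambda[e,w].
\]
It is nonzero, because its leading coefficient in $e$ is $\pm w_0^{d^j}$. Let $R_0$ be its lowest nonzero coefficient in $e$. Every isolated solution $y$ of the original system is a limit of solutions of the perturbed one. By the product formula for $R$, the polynomial $R_0$ thus vanishes at $w_0=-\sum_{i\ge1}w_iy_i$.

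Let $\Delta_j$ be a nonzero integer coefficient of the leading coefficient of $R_0$ in $w_0$. If $p\nmid\Delta_j$, that leading coefficient is a unit for the $p$-adic Gauss norm. Then $\sum w_iy_i$ is integral, and so is every $y_i$. By Theorem~\ref{critical}, we may take $\Delta=\prod_j|\Delta_j|$.

The integer $\Delta_j$ is a coefficient of $R$, so it is bounded by the maximum of $|R|$ when all variables have complex absolute value one. For such values,
\[
\|g_i-ey_i^d\|\le d(n+1)^{d+1}\|f\|+2\le(n+1)^{3d}\|f\|.
\]
By \cite[Lemma~1.3]{So}, a resultant is bounded by the product of the norms $\|\cdot\|$ of its arguments, each raised to the corresponding partial degree. Here these degrees are $d^{j-1}$ for the first $j$ arguments and $d^j$ for the last. Hence
\[
\log|\Delta_j|\le jd^{j-1}\bigl(\log\|f\|+3d\log(n+1)\bigr)+d^j\log(n+1).
\]
Summing over $j$ gives the stated bound.
\end{proof}

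\section{Examples}\label{sec-examples}

\begin{example}[Sections cannot be omitted]\label{ex-sections}
Given $(\fY,g)$, put $\fX=\fY\times\A^1$ and $f=g+px$. The twisted de~Rham cohomology vanishes, while the rigid cohomology is that of $(Y_0,g)$. For $\fY=\Gm$ and $g=0$, both Euler characteristics are zero, but $\spm$ is not an isomorphism.

Equal Betti numbers do not suffice either. Let $p$ be odd, and take the disjoint union of $(\A^2,px+y^2)$ and $(\A^2,px^2+x)$. Each theory is one-dimensional and lies in degree one. The two classes live on different components, so $\spm=0$.
\end{example}

\begin{example}\label{ex-xy}
Let $p=2$ and $f=xy$ on $\A^2$. Then $\spm$ is an isomorphism, by Proposition~\ref{clean} applied to $\PP^2$. On a general line, $f$ has irregularity $2$ and Swan conductor $1$. Hence $(\delta_0,\delta_1,\delta_2)=(0,1,1)$, and the complex of Theorem~\ref{defect} is an isomorphism $K\to K$.
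\end{example}

\begin{example}\label{ex-parabola}
Let $p=2$, let $\fX$ be the parabola $y=x^2$ in $\A^2$, and let $f=0$. The conditions of Theorem~\ref{main} hold. Nevertheless $\nu_1(X)=1$ and $\nu_1(X_0)=0$.
\end{example}

\begin{example}[Singular leading forms]
Let $f\in\cO_K[x_1,\dots,x_n]$ have degree prime to $p$, with $n\ge2$. Suppose that the reduction of its leading form defines a hypersurface of $\PP^{n-1}_k$ with isolated singularities. On a general affine subspace of dimension $j<n$ the leading form is nonsingular, so Proposition~\ref{clean} applies with the compactification $\PP^j$. Thus $\delta_j=0$ for $j<n$. The comparison map is bijective in degrees below $n-1$, and there is an exact sequence
\[
0\to\rH^{n-1}_{\DR}\to\rH^{n-1}_{\rig}\to K^{\delta_n}\to\rH^n_{\DR}\to\rH^n_{\rig}\to0.
\]
In this case $\spm$ is an isomorphism exactly when the L-series of $f$ itself has the degree predicted by topology.
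\end{example}

\section{A remark on clean functions}\label{sec-clean}

When a good compactification is available, there is a direct argument. Its hypothesis is a form of Kato's cleanness \cite{Kato}. In the following proposition, $K$ may be any complete discretely valued field of mixed characteristic containing $\pi$, with perfect residue field. Of the preceding results, the proof uses only Lemma~\ref{gysin}, which holds in that generality.

\begin{proposition}\label{clean}
Let $\overline\fX$ be smooth and proper over $\cO_K$, let $\fD$ be a relative strict normal crossings divisor, and put $\fX=\overline\fX\setminus\fD$. Let $\fP\ge0$ be a divisor supported on $\fD$, and let $f\in\Gamma(\overline\fX,\cO(\fP))$. If the section $\dd f$ of $\Omega^1(\log\fD)(\fP)$ has no zero on the special fiber $P_0$, then $\spm$ is an isomorphism for $(\fX,E_f)$.
\end{proposition}

The hypothesis holds if, near each point of $P_0$, the function is a unit divided by a monomial whose exponents are prime to $p$. Indeed, $\dd f/f$ then has a nonzero residue. This covers the situation of \cite[\S3]{LZ}.

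\begin{proof}
Suppose that a component $\mathfrak H$ of $\fD$ does not occur in $\fP$, and put $\fD'=\fD-\mathfrak H$. On the fiber at a point of $H_0$, the map $\Omega^1(\log\fD')\to\Omega^1(\log\fD)$ factors through $\Omega^1_{\mathfrak H}(\log\fD')$. The hypothesis therefore passes to $(\overline\fX,\fD')$ and to $(\mathfrak H,\fD'|_{\mathfrak H})$. By Lemma~\ref{gysin} and induction, we may assume that $\fD$ is the support of $\fP$.

By GAGA and a \v Cech argument, we may work on a small affine open subset $\operatorname{Spec}B$ of $\overline\fX$ on which $\fP$ has an equation $h$. Put $A=\widehat B[1/p]$. For $r<1$ in $|\overline K^\times|$, let $A_{\ge r}$, $A_{\le r}$ and $A_{=r}$ be the rings of the rational domains $|h|\ge r$, $|h|\le r$ and $|h|=r$. We must compare the twisted de~Rham complexes of $A[1/h]$ and $\operatorname{colim}_{r\to1}A_{\ge r}$. There is nothing to prove if $h$ is a unit. Tate's acyclicity theorem gives an exact sequence
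\[
0\to A[1/h]\to A_{\ge r}\oplus A_{\le r}[1/h]\to A_{=r}\to0.
\]
It is enough to show that the complexes of $A_{\le r}[1/h]$ and $A_{=r}$ are acyclic.

Choose \'etale coordinates $z_1,\dots,z_n$ such that $\fD$ is defined by a product of some of them. Let $\xi_1,\dots,\xi_n$ be the corresponding basis of logarithmic vector fields. By hypothesis, after shrinking and renumbering, $w=h\,\xi_1(f)$ is a unit of $B$. Then $f,z_2,\dots,z_n$ are \'etale coordinates on $B[1/h]$, and in these coordinates
\[
\theta:=\partial/\partial f=hw^{-1}\xi_1.
\]
The twisted de~Rham complex is the Koszul complex of the commuting operators $\theta+\pi,\partial/\partial z_2,\dots,\partial/\partial z_n$. We show that the first is bijective.

For every $a\in\mathbf Z$, the operator $\theta^i$ sends $h^aB$ into $h^{a+i}B$. The operator $\theta^i/i!$ preserves $B[1/h]$, because the coordinates are \'etale over $\cO_K$. As $B/hB$ is flat over $\cO_K$, it follows that $\theta^i/i!$ sends $h^aB$ into $h^{a+i}B$. So $\theta^i$ has norm at most $|i!|\,r^i$ on $h^{-a}A_{\le r}$ and on $A_{=r}$, for the residue norms defined by $B$ and $h$. Since $|i!/\pi^i|\le pi$ for $i\ge1$, the series $\sum_{i\ge0}(-\theta)^i/\pi^{i+1}$ converges. It is an inverse of $\theta+\pi$.
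\end{proof}

We return to a finite residue field. Theorem~\ref{defect} now controls compactifications which are good only outside a small set.

\begin{corollary}\label{badlocus}
Let $\overline\fX$ be flat and projective over $\cO_K$, and let the smooth scheme $\fX$ be the complement of an effective Cartier divisor $\fD$. Let $Z\subset\overline X_0$ be closed of dimension $z<n$, with $z=-1$ if $Z$ is empty. Suppose that, at each point of $\overline X_0\setminus Z$, the following hold:
\begin{itemize}
\item $\overline\fX$ is smooth and $\fD$ has relative strict normal crossings;
\item $f$ is regular, or is a unit divided by a monomial in local equations of the components of $\fD$, with exponents prime to $p$.
\end{itemize}
Then $\rH^i\Phi(\fX,E_f)=0$ for $|i-n|>z$. If $Z$ is empty, the conditions of Theorem~\ref{main} hold. If $Z$ is finite, $\spm$ is an isomorphism if and only if $\epsilon_n=0$.
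\end{corollary}

\begin{proof}
A general linear section of dimension $j\le n-1-z$ misses $Z$. By Bertini's theorem and properness, it is smooth over $\cO_K$, with a relative strict normal crossings boundary, and $f$ has the same local form on it. Proposition~\ref{clean} gives $\epsilon_j=0$ for these $j$. Now apply Theorem~\ref{defect}(2) with $m=n-1-z$.
\end{proof}

\end{document}
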